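\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Liouville-type theorems for 2D stationary MHD]
{A short proof of the Liouville-type theorems of Wang and Wang for the stationary MHD equations in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W.~Wang and Y.~Wang proved that a stationary planar MHD flow with finite Dirichlet integral is constant if its magnetic field is small in $L^1$. We deduce this, without smallness, from one elementary lemma applied twice: first to the magnetic stream function and then to the vorticity. We also give a short proof of their theorem on $L^p$ solutions, again without smallness. Neither proof uses a maximum principle or a known Liouville theorem for the Navier--Stokes equations.
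\end{abstract}

\maketitle

\section{Introduction}

We consider the stationary incompressible magnetohydrodynamics (MHD) system in $\R^2$,
\begin{equation}\label{MHD}
\left\{\begin{array}{l}
-\mu\Delta u+u\cdot\nabla u+\nabla\pi=b\cdot\nabla b,\\
-\nu\Delta b+u\cdot\nabla b=b\cdot\nabla u,\\
\dv u=\dv b=0,
\end{array}\right.
\end{equation}
for a velocity $u$, a magnetic field $b$ and a pressure $\pi$, with viscosity $\mu>0$ and resistivity $\nu>0$. Its Dirichlet integral is
\[
D(u,b)=\int_{\R^2}|\nabla u|^2+|\nabla b|^2\,dx.
\]

For $b=0$ this is the Navier--Stokes system, whose vorticity $w=\partial_2u_1-\partial_1u_2$ obeys the scalar equation
\begin{equation}\label{vort}
-\mu\Delta w+u\cdot\nabla w=0.
\end{equation}
From this equation Gilbarg--Weinberger \cite{GW} deduced that solutions with $\nabla u\in L^2$ are constant. Koch--Nadirashvili--Seregin--\v{S}ver\'ak \cite{KNSS} reached the same conclusion for bounded solutions; see \cite{BFZ,KTW} for extensions.

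A magnetic field adds a source term to \eqref{vort}. Wang--Wang \cite{WW} dealt with it by second order energy estimates for the coupled system, which close when $\|b\|_{L^1}$ is small; see also \cite{W}. De Nitti--Hounkpe--Schulz \cite{DHS} later found a simpler approach to solutions with $D(u,b)<\infty$, through the maximum principle for the stream function of $b$. Theirs is the closest work to this note, and the simplest earlier proof of Theorem \ref{thm1} below that we know.

We keep the notion of solution used in \cite{WW}.

\begin{defn}\label{def}
A \emph{weak solution} of \eqref{MHD} is a pair of weakly divergence-free fields $u,b\in L^2_{\rm loc}(\R^2;\R^2)$ such that
\begin{align*}
\int_{\R^2}\mu\,u\cdot\Delta\phi+(u\cdot\nabla\phi)\cdot u-(b\cdot\nabla\phi)\cdot b\,dx&=0,\\
\int_{\R^2}\nu\,b\cdot\Delta\phi+(u\cdot\nabla\phi)\cdot b-(b\cdot\nabla\phi)\cdot u\,dx&=0
\end{align*}
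for every divergence-free $\phi\in C_0^\infty(\R^2;\R^2)$.
\end{defn}

The main purpose of this note is a short proof of the following statement.

\begin{thm}\label{thm1}
If a weak solution of \eqref{MHD} satisfies $D(u,b)<\infty$ and $b\in L^1(\R^2)$, then $b\equiv0$ and $u$ is constant.
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.1]{WW}, which assumes $D(u,b)\le D_0<\infty$ and
\[
\|b\|_{L^1}D_0^{1/2}\le C_*\min\{\mu\nu,\mu^{1/2}\nu^{3/2}\}.
\]
Indeed, these conditions give $b\in L^1$ unless $D_0=0$, in which case there is nothing to prove. That smallness is unnecessary was first shown, with $\mu=\nu=1$, in \cite[Theorem 2.1 and the remark after it]{DHS}. That result also covers $b\in L^2$, which we do not treat.
\end{rem}

\begin{rem}
Our proof rests on the observation that the two hypotheses are of the same kind. The condition $\nabla u\in L^2$ puts the vorticity in $L^2$. By Sobolev's inequality, the condition $b\in L^1$ puts the stream function $\psi$ of $b$ in $L^2$ as well. A single lemma on $L^2$ solutions of drift-diffusion equations then gives $\psi=0$ and $w=0$ in turn.

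The equation for $\psi$ was brought to this problem in \cite{DHS}; it is also the basis of Zeldovich's anti-dynamo theorem \cite{Z}. The route to Theorem \ref{thm1} in \cite{DHS} has four stages:
\begin{enumerate}
\item[(a)] interpolation between $L^1$ and $BMO$ gives $b\in L^2$;
\item[(b)] a $BMO$ bound for $\psi$ and a logarithmic growth estimate for $u$ remove the source in the equation for $\psi$;
\item[(c)] the maximum principle and an oscillation lemma make $\psi$ constant;
\item[(d)] a separate $L^2$ Liouville lemma, proved with Ladyzhenskaya's inequality, the logarithmic estimate and an absorption argument, gives $w=0$.
\end{enumerate}
Our Lemma \ref{key} is a variant of the lemma in (d), and it does the work of all four stages without these tools. Besides interior regularity, we need only the Sobolev--Poincar\'e inequality and the mean value property of harmonic functions.
\end{rem}

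The second theorem of \cite{WW} does not assume $D(u,b)<\infty$, and so lies outside the scope of \cite{DHS}. We prove it in the following form.

\begin{thm}\label{thm2}
Suppose that a weak solution of \eqref{MHD} satisfies $u,b\in L^p(\R^2)$, where either
\begin{enumerate}
\item $2<p\le6$, or
\item $6<p\le\infty$ and $b\in L^1(\R^2)$.
\end{enumerate}
Then $b\equiv0$ and $u$ is constant.
\end{thm}

\begin{rem}
In case (2), \cite[Theorem 1.2]{WW} requires in addition that
$\|b\|_{L^1}(\|u\|_{L^p}+\|b\|_{L^p})^{p/(p-2)}$ be small. The removal of this condition appears to be new.
\end{rem}

\section{Preliminaries}

Let $B_R$ be the disc of radius $R$ about the origin, and let $T_R=B_{2R}\setminus B_R$. We always take $R\ge1$. Constants $C$ may depend on $\mu$, $\nu$ and the solution, but not on $R$. Repeated indices are summed, and integrals are over $\R^2$ unless a domain is shown.

Fix a radial $\eta\in C_0^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$, and put $\eta_R(x)=\eta(x/R)$. For a harmonic function $H$, the mean value property gives
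\begin{equation}\label{mvp}
\int H(x)\,\eta_R(x-x_0)\,dx=H(x_0)\,R^2\int\eta\,dx.
\end{equation}

Write $f_B$ for the mean of a smooth function $f$ over a disc $B$. The Sobolev--Poincar\'e inequality \cite[Section 4.5]{EG} states that
\begin{equation}\label{SP}
\|f-f_B\|_{L^2(B)}\le C\|\nabla f\|_{L^1(B)}
\end{equation}
with an absolute constant $C$. For the mean itself we use only the triangle inequality in $L^2(B_1)$, which gives
\begin{equation}\label{mean}
|f_{B_R}|\le\|f\|_{L^2(B_1)}+\|f-f_{B_R}\|_{L^2(B_R)}.
\end{equation}

Set $\nabla^\perp=(\partial_2,-\partial_1)$ and $\curl v=\partial_2v_1-\partial_1v_2$. Then $\curl\nabla^\perp=\Delta$, and $\Delta v=\nabla^\perp\curl v$ whenever $\dv v=0$. Choosing $\phi=\nabla^\perp\varphi$ in Definition \ref{def}, we obtain
\begin{align}
\curl\big(-\mu\Delta u+\partial_j(u_ju-b_jb)\big)&=0,\label{curlu}\\
\curl\big(-\nu\Delta b+\partial_j(u_jb-b_ju)\big)&=0\label{curlb}
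\end{align}
in the sense of distributions. The vector field in \eqref{curlb} equals $\nabla^\perp E$, where
\begin{equation}\label{E}
E=-\nu\curl b+u_2b_1-u_1b_2 .
\end{equation}
Thus \eqref{curlb} says that \emph{$E$ is harmonic}. For a classical solution $E$ would be constant, but Definition \ref{def} admits only divergence-free test fields, so we do not assume this.

As in \cite{WW,DHS}, we use the standard fact that weak solutions in $L^s_{\rm loc}$ with $s>2$ are smooth; compare \cite[Chapter IX]{Galdi}. Here is the argument. By \eqref{curlu} and \eqref{curlb}, $\Delta^2u$ and $\Delta^2b$ are linear combinations of third derivatives of products of two components of $(u,b)$. If these products lie in $W^{k,r}_{\rm loc}$ with $1<r<\infty$, interior elliptic regularity gives $u,b\in W^{k+1,r}_{\rm loc}$. For $s<4$, the choice $k=0$, $r=s/2$ and Sobolev's embedding improve $s$ so that $\frac12-\frac1s$ doubles. For $s\ge4$ they give every finite exponent. Hence $u,b\in W^{1,3}_{\rm loc}$, and induction on $k$ finishes the argument, because $W^{k,3}_{\rm loc}$ is an algebra for $k\ge1$. In particular, $u$ and $b$ are smooth under the hypotheses of either theorem.

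\section{Proof of Theorem \ref{thm1}}

In the following lemma we test the equation with a convex function that is quadratic near zero and linear at infinity. This device is due to Gilbarg--Weinberger \cite{GW}; see also \cite{KTW}.

\begin{lem}\label{key}
Let $u$ be a smooth divergence-free field on $\R^2$ such that, for some $M$,
\begin{equation}\label{osc}
\|u-u_B\|_{L^2(B)}\le MR\quad\text{for every disc $B$ of radius $R\ge1$.}
\end{equation}
Let $\kappa>0$ and $L=-\kappa\Delta+u\cdot\nabla$. If $f\in L^2(\R^2)$ is smooth and $Lf$ is harmonic, then $f\equiv0$.
\end{lem}

\begin{proof}
Put $a=u_{B_{2R}}$. By \eqref{osc} and \eqref{mean}, both $\|u-a\|_{L^2(B_{2R})}$ and $|a|$ are at most $CR$. Since $|\nabla\eta_R|+|\Delta\eta_R|\le C/R$, integration by parts gives, for every smooth $g$,
\begin{equation}\label{basic}
\begin{split}
\Big|\int\eta_R\,Lg\,dx\Big|
&=\Big|\int_{T_R}g\,\big(\kappa\Delta\eta_R+a\cdot\nabla\eta_R+(u-a)\cdot\nabla\eta_R\big)\,dx\Big|\\
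&\le C\big(\|g\|_{L^1(T_R)}+\|g\|_{L^2(T_R)}\big).
\end{split}
\end{equation}

First take $g=f$. By \eqref{mvp} and the Cauchy--Schwarz inequality, \eqref{basic} yields $R^2|Lf(0)|\le CR\|f\|_{L^2}$, so $Lf(0)=0$. The hypotheses are translation invariant, and therefore $Lf\equiv0$.

Next take $g=\sqrt{1+f^2}-1$. Then $0\le g\le\min\{f^2,|f|\}$, so $g\in L^1\cap L^2$ and the right side of \eqref{basic} tends to zero as $R\to\infty$. Since $Lf=0$, the chain rule gives $Lg=-\kappa(1+f^2)^{-3/2}|\nabla f|^2$. Consequently
\[
\int\frac{|\nabla f|^2}{(1+f^2)^{3/2}}\,dx=0 .
\]
Thus $f$ is constant, and the constant is zero because $f\in L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{SP} and the Cauchy--Schwarz inequality, $u$ satisfies \eqref{osc} with $M=C\|\nabla u\|_{L^2}$.

\emph{Step 1: \eqref{osc} and $b\in L^1$ imply $b\equiv0$.}
As $\dv b=0$, we may write $b=\nabla^\perp\psi$ with $\psi$ smooth. By \eqref{SP},
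\[
\|\psi-\psi_{B_R}\|_{L^2(B_R)}\le C\|b\|_{L^1}.
\]
By \eqref{mean} the means $\psi_{B_R}$ are bounded, so they converge to some $c$ along a sequence $R\to\infty$. Fatou's lemma gives $\psi-c\in L^2(\R^2)$. Moreover, $-\nu\Delta\psi+u\cdot\nabla\psi$ is the harmonic function $E$ of \eqref{E}. Lemma \ref{key} gives $\psi\equiv c$, that is, $b\equiv0$.

\emph{Step 2: $u$ is constant.}
Now \eqref{curlu} reduces to \eqref{vort}, and $w\in L^2(\R^2)$. Lemma \ref{key} gives $w\equiv0$, whence $\Delta u=\nabla^\perp w=0$. So $\nabla u$ is harmonic and square integrable, and it vanishes by \eqref{mvp}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

We treat $3\le p\le6$ and $p=\infty$ directly, and reduce the other exponents to these. We use the Calder\'on--Zygmund theorem \cite[Chapters II, III]{Stein} in this form: for $1<r<\infty$ and $i,j\in\{1,2\}$ there is a bounded linear operator $K_{ij}$ on $L^r(\R^2)$ with $\Delta K_{ij}g=\partial_i\partial_jg$.

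\begin{lem}\label{press}
If a weak solution satisfies $u,b\in L^p(\R^2)$ with $2<p<\infty$, then \eqref{MHD} holds pointwise with a smooth pressure $\pi$, and $\pi,\nabla u,\nabla b\in L^{p/2}(\R^2)$.
\end{lem}

\begin{proof}
Suppose that a harmonic function is a finite sum of derivatives, of order zero or more, of functions in $L^p$ or $L^{p/2}$. Then it vanishes, because the left side of \eqref{mvp} is $O(R^{2-2/p})$ by H\"older's inequality. We apply this three times.

First, $E=0$, which gives the second equation of \eqref{MHD}.

Second, put $\pi=K_{ij}(b_ib_j-u_iu_j)\in L^{p/2}$. The field
$-\mu\Delta u+\partial_j(u_ju-b_jb)+\nabla\pi$ is divergence-free by the choice of $\pi$, and curl-free by \eqref{curlu}. It is therefore harmonic, hence zero. This gives the first equation of \eqref{MHD} and the smoothness of $\pi$.

Third, each component $v$ of $u$ or $b$ now satisfies $\Delta v=\partial_jG_j$ for some $G_j\in L^{p/2}$. Then $\partial_kv-K_{kj}G_j$ is harmonic, hence zero, and so $\partial_kv\in L^{p/2}$.
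\end{proof}

\subsection{Case $3\le p\le6$}\label{first}
This is the classical energy argument of \cite[Theorem X.9.5]{Galdi}; a version of it appears in \cite{DHS}. Multiplying the first two equations of \eqref{MHD} by $u$ and $b$ and adding, we find
\[
\mu|\nabla u|^2+\nu|\nabla b|^2=\tfrac12\Delta\big(\mu|u|^2+\nu|b|^2\big)-\dv V,
\]
where
\[
V=\big(\tfrac12|u|^2+\tfrac12|b|^2+\pi\big)u-(u\cdot b)\,b .
\]
By Lemma \ref{press}, $V\in L^{p/3}$. Integration against $\eta_R$ and H\"older's inequality give
\[
\int_{B_R}\mu|\nabla u|^2+\nu|\nabla b|^2\,dx\le CR^{-4/p}+CR^{1-6/p}\|V\|_{L^{p/3}(T_R)} .
\]
The right side tends to zero as $R\to\infty$. So $u$ and $b$ are constant, and they vanish since they belong to $L^p$.

\subsection{Case $2<p<3$}
Let $\frac1q=\frac2p-\frac12$. For $v=u$ or $v=b$, Sobolev's inequality gives
\[
\|\eta_Rv\|_{L^q}\le C\|\nabla v\|_{L^{p/2}}+CR^{2/p-1}\|v\|_{L^p}.
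\]
Hence $u,b\in L^q$ by Lemma \ref{press}. Here $q<6$ and $\frac12-\frac1q=2\big(\frac12-\frac1p\big)$. After finitely many repetitions the exponent lies in $[3,6)$, and Section \ref{first} applies.

\subsection{Case $6<p<\infty$}
By Lemma \ref{press}, the $W^{1,p/2}$ norms of $u$ and $b$ on unit discs are bounded independently of the centre. Since $p/2>2$, Morrey's embedding shows that $u$ and $b$ are bounded. This reduces the present case to the next one.

\subsection{Case $p=\infty$}
A bounded field $u$ satisfies \eqref{osc}. Step 1 in the proof of Theorem \ref{thm1} therefore gives $b\equiv0$, and \eqref{vort} holds. The constancy of $u$ is now the result of \cite{KNSS}. We prove it directly, by a special case of the method of Bildhauer--Fuchs--Zhang \cite[Theorem 1.5]{BFZ}.

Write $\zeta=\eta_R$ and $J=\int w^6\zeta^6\,dx$. Testing \eqref{vort} with $4w^3\zeta^6$ gives
\begin{equation}\label{cacc}
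12\mu\int w^2|\nabla w|^2\zeta^6\,dx
=\int w^4\big(\mu\Delta(\zeta^6)+u\cdot\nabla(\zeta^6)\big)\,dx
\le\frac CR\int w^4\zeta^4\,dx .
\end{equation}
On the other hand, $w=\curl u$ and $u$ is bounded, so
\[
J=-\int u\cdot\nabla^\perp(w^5\zeta^6)\,dx
\le C\int|w|^3\zeta^3\Big(|w||\nabla w|\zeta^3+\frac{w^2\zeta^2}{R}\Big)\,dx .
\]
We apply the Cauchy--Schwarz inequality, then \eqref{cacc}, and then H\"older's inequality on $B_{2R}$, to obtain
\[
J\le\frac CR\int w^4\zeta^4\,dx\le CR^{-1/3}J^{2/3}.
\]
Thus $\int_{B_R}w^6\,dx\le J\le C/R$, and $w\equiv0$. The field $u$ is then bounded and harmonic, hence constant. This proves Theorem \ref{thm2}. \qed

\end{document}
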